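# Strong entanglement from the stimulated decay of a qubit array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a qubit array coupled to a continuum of waveguide modes releases its energy much faster, and into much more strongly squeezed beams, than weak-squeezing theory predicts. For a small dimensionless coupling $\lambda$, we prove that the lifetime of the collective excitation is of order $\lambda^{-1}\ln(1/\lambda)$ instead of $\lambda^{-2}$. The proof covers the whole decay, with back-action and without rotating-wave or Markov approximations. Nearly all the energy goes into mode pairs whose EPR variance is $O(\lambda)$ relative to shot noise. The beams retain a distillable entanglement proportional to the number of qubits. We also prove that the Gaussian description of the collective-mode model becomes exact for long arrays.

---

*Introduction:* Josephson circuits are versatile sources of entangled microwaves, usually powered by an external pump [1–3]. Navez, Sowa and Zagoskin [4] proposed a source powered instead by the charge stored on $N$ transmons. Using a Gaussian variational state, they found strong squeezing when a single pair of modes is resonant. For a continuum of modes they assumed weak squeezing and obtained an intensity decay $1/(1+\Gamma t)$, with $\Gamma$ quadratic in the coupling. That assumption fails after a very small fraction of the energy has been emitted.

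In this Letter we treat the continuum at arbitrary squeezing. We determine the order of the lifetime by matching upper and lower bounds, and derive the resulting squeezing and entanglement.

Earlier quantum treatments of a depleted pump concern a single signal-idler pair [5–7] or the conversion of a single photon into a continuum [8]. The closest work is on cosmological preheating. There, the logarithmic delay before back-action sets in is well known [9,10], and our lower bound is a rigorous version of it. The subsequent decay has been studied by numerical and multiple-scale methods [10,11]. We know of no published bound on its total duration, and this upper bound is our main result. Our tools come from spectral theory: the Zakharov–Faddeev trace formula [12], as used by Deift and Killip [13], and Killip's localization by a regularized determinant [14]. We apply them to a potential that is itself determined by the dynamics.

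*Setup:* The device is that of Ref. [4]. The transmons sit in a lossless ring waveguide at zero temperature. Switching off a gate voltage leaves their uniform plasmon mode, of frequency $\epsilon_0$, in a coherent state of amplitude $\sqrt N\varphi_0$. Pairs of plasmons then convert into photons with opposite wavenumbers $\pm K=\pm2\pi k/N$, which form two counterpropagating beams.

*Theoretical model:* We set $\hbar=\epsilon_0=1$. Keeping the uniform plasmon $\hat b$ in Eq. (6) of Ref. [4], as the ansatz there does, gives

$$\hat H=\hat b^\dagger\hat b+\sum_k\omega_k\hat a_k^\dagger\hat a_k+\frac{\lambda}{2N}\hat X\hat Y,\tag{1}$$

$$\hat X=\,:\!(\hat b+\hat b^\dagger)^2\!:,\qquad \hat Y=\sum_k\frac{:\!(\hat a_k+\hat a_{-k}^\dagger)(\hat a_{-k}+\hat a_k^\dagger)\!:}{\omega_k}.$$

In circuit parameters, $\lambda=E_{\Delta C}/16\hbar\epsilon_0$, where $E_{\Delta C}$ is the charging energy of a waveguide cell. The photon band is $\omega_k^2=\omega_-^2+(\omega_+^2-\omega_-^2)\sin^2(K/2)$, with $0<\omega_-<1<\omega_+$. Its normalized density of states is

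$$\rho(\omega)=\frac{2\omega}{\pi\sqrt{(\omega_+^2-\omega^2)(\omega^2-\omega_-^2)}}.$$

The ansatz is a coherent plasmon state of amplitude $\sqrt N\varphi(t)$, times a two-mode squeezed vacuum for each pair $\pm k$. With $x=\varphi+\varphi^*$, its equations of motion for $N\to\infty$ are

$$i\dot\varphi=\varphi+\lambda x\Sigma,\qquad \Sigma=\int\rho\,\frac{|f_\omega|^2-1}{\omega}\,d\omega,\tag{2}$$

$$\ddot f_\omega+(\omega^2+2\lambda x^2)f_\omega=0,\qquad f_\omega(0)=1,\quad\dot f_\omega(0)=-i\omega.\tag{3}$$

These are Eqs. (9)–(11) of Ref. [4], written in terms of mode functions. The occupation $n_\omega$ and the squeezing parameter $r_\omega$ are given by

$$n_\omega=\sinh^2r_\omega=\tfrac14\,|f_\omega-i\dot f_\omega/\omega|^2.\tag{4}$$

The ansatz is asymptotically exact for the Hamiltonian (1). Let $F_k(t)$ be the overlap of the true reduced state of the pair $\pm k$ with its predicted squeezed vacuum. Then

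$$\sum_{0<k<N/2}[1-F_k(t)]\le C_t,\tag{5}$$

where $C_t$ does not depend on $N$. Thus all but a bounded number of pairs have the predicted homodyne statistics, to any fixed accuracy. Moreover, $\hat b^\dagger\hat b/N\to|\varphi|^2$ in probability. The distillable entanglement between the beams, in nats, obeys

$$\liminf_{N\to\infty}\frac{E_D(t)}{N}\ge S(t)\equiv\frac12\int\rho\,\sigma(n_\omega)\,d\omega,\tag{6}$$

where $\sigma(n)=(1+n)\ln(1+n)-n\ln n$. All proofs are in the Supplemental Material below.

*The proposed experiment:* After the quench, the beams are detected by homodyning. With suitable frequency-dependent local-oscillator phases, both EPR variances of a pair equal $e^{-2r_\omega}$ relative to shot noise. We write

$$\nu=|\varphi_0|^2,\qquad R=\lambda\nu,\qquad L=\ln(1/\lambda).$$

Here $\nu$ is the stored energy per qubit and $R$ is the initial rate of squeezing on resonance.

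Throughout, we fix the band and a number $\nu_0>0$. We take $\nu_0\le\nu\le\lambda^{-1/2}$, with $\lambda$ sufficiently small. The positive constants $c$ and $C$ depend only on $\omega_\pm$ and $\nu_0$, and may change from line to line.

We define the lifetime as

$$T=\int_0^\infty\left|\frac{\varphi(t)}{\varphi_0}\right|^4dt.\tag{7}$$

The law $|\varphi|^2=\nu/(1+\Gamma t)$ of Ref. [4] gives exactly $T=1/\Gamma$, which is of order $1/\lambda R$.

*Decay into a continuum:* The solution of Eqs. (2) and (3) instead satisfies

$$\boxed{\;\frac{\tfrac12L-\ln L-C}{R}\;\le\;T\;\le\;\frac{CL}{R}\;}\tag{8}$$

The decay rate is therefore of order $\lambda\nu/\ln(1/\lambda)$. It is nonanalytic in the coupling and exceeds $\Gamma$ by a factor of order $1/\lambda L$.

The array keeps a fraction $1-O(1/L)$ of its energy until the time

$$t_1=(\tfrac12L-\ln L)/R.$$

By the upper bound, the entire nonlinear stage, including any revivals, adds to $T$ only a constant multiple of this delay.

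The upper bound rests on a local sum rule. Fix $d\le1/2$ such that $[1-d,1+d]$ lies strictly inside the band. For every $t$ and every $M$ with $32\le M\le\sqrt{d/R}$,

$$\int_{|\omega-1|\le M^2R}\ln[1+n_\omega(t)]\,d\omega\ \ge\ \pi\Big(1-\frac CM\Big)\lambda^2\int_0^t|\varphi|^4ds-CR.\tag{9}$$

The leading term on the right is what the golden rule gives for $\int n_\omega d\omega$. At high gain it bounds the integral of $\ln(1+n_\omega)$, in a window only a few times $R$ wide on the scale set by $M$. Energy conservation limits the mean occupation in that window to $O(1/\lambda)$. The left side is therefore $O(RL)$, which caps the lifetime.

*EPR correlations and entanglement:* Little energy goes into weakly squeezed modes. For $t\le R^{-2}$, a range much longer than $T$, and for $\lambda^{1/2}\le\eta\le1$,

$$\int_{n_\omega\le\eta/\lambda}\rho\,\omega\,n_\omega\,d\omega\le C\eta\nu.\tag{10}$$

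The times at which $|\varphi|^2>\eta\nu$ have total length at most $T/\eta^2$. At every other time up to $R^{-2}$, at least a fraction $1-C\eta$ of the stored energy is carried by pairs with

$$e^{-2r_\omega}<\lambda/4\eta.\tag{11}$$

Strong squeezing therefore does not require a resolved cavity mode.

The entanglement also persists. For all $t\ge t_1$,

$$S(t)\ge\Big[\frac\pi4-o(1)\Big]\rho(1)\,RL,\tag{12}$$

where $o(1)\to0$ as $\lambda\to0$, uniformly in $t$ and $\nu$. At each such time, a set of frequencies of total width at least $cR$ has $e^{-2r_\omega}\le\lambda^c$.

By Eq. (6), the beams share an entanglement proportional to $N$. A single pair of modes holding the same energy can carry at most $\ln N+O(1)$. The array thus combines strong squeezing and extensive entanglement with conversion of nearly all its energy.

*Conclusions:* Stimulated emission controls the decay of the array into a continuum. It shortens the lifetime from order $\lambda^{-2}$ to $\lambda^{-1}\ln(1/\lambda)$ and produces EPR variances $O(\lambda)$.

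These results are asymptotic, with $N\to\infty$ taken first. The parameters of Ref. [4] give $\lambda\approx3\times10^{-3}$, but our constants are not optimized and give no numerical prediction at that value. The leading coefficient of $T$ remains open. Like Ref. [4], we omit losses, photon self-interaction and nonuniform plasmons. Scattering into nonuniform modes matters in related field theories [15], and including it would be a natural extension.

---

## Supplemental Material

### A. Energy conservation

Equations (2)–(4) give

$$\partial_t|\varphi|^2=-\lambda x\dot x\,\Sigma,\qquad \omega\dot n_\omega=-\frac{\lambda x^2}{2\omega}\,\partial_t|f_\omega|^2.$$

Hence

$$|\varphi|^2+\int\rho\,\omega n_\omega\,d\omega+\tfrac12\lambda x^2\Sigma=\nu.$$

Let $P=\int\rho\,n_\omega d\omega$. Since $e^{-r}\le|f|\le e^r$, we have $\big||f|^2-1\big|\le4n+2\sqrt n$. Therefore $|\Sigma|\le(4P+2\sqrt P)/\omega_-$.

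As long as $|\varphi|^2+\int\rho\,\omega n_\omega d\omega\le2\nu$, it follows from $\nu\ge\nu_0$ that

$$P\le C\nu,\qquad|\lambda\Sigma|\le CR,\qquad\Big||\varphi|^2+\int\rho\,\omega n_\omega d\omega-\nu\Big|\le CR\nu.\tag{S1}$$

Because $R\le\lambda^{1/2}$ is small, the last inequality strictly improves the assumed bound. By continuity, the solution exists and obeys (S1) for all times.

Define

$$q=\lambda\varphi^2e^{2it},\qquad I(t)=\int_0^t|q|^2ds,$$

so that $T=I(\infty)/R^2$. Equations (2) and (S1) give $|q|\le R(1+CR)\le2R$ and $|\dot q|\le CR|q|$. The potential in Eq. (3) is

$$W=2\lambda x^2=\sum_{j=-1}^{1}A_je^{2ijt},\qquad A_{-1}=2q,\quad A_0=4|q|,\quad A_1=2q^*,$$

and it satisfies

$$0\le W\le8|q|\le16R,\qquad|A_j|\le4|q|,\qquad|\dot A_j|\le CR|q|.\tag{S2}$$

### B. The local sum rule

Fix $t$. Equation (3) is a Schrödinger equation in the time variable, with potential $-W$ on $[0,t]$. Its Jost function is

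$$a(\omega)=\tfrac12e^{i\omega t}\big[f_\omega(t)+i\dot f_\omega(t)/\omega\big].$$

This function is analytic for $\omega\ne0$, and $|a|^2=1+n_\omega$ for real $\omega$. For $\operatorname{Im}\omega>0$, the Jost–Pais formula [16] states that $a=\det(1+\mathcal G)$, where $\mathcal G$ acts on $L^2(0,t)$ with kernel

$$\mathcal G(s,s')=-\frac{i}{2\omega}\sqrt{W(s)}\;e^{i\omega|s-s'|}\sqrt{W(s')}.$$

We use the regularized determinant

$$D(\omega)=\det{}_2(1+\mathcal G)=a(\omega)\exp\Big(\frac{i}{2\omega}\int_0^tW\,ds\Big).$$

On the real axis, $\ln|D|=\frac12\ln(1+n_\omega)\ge0$.

Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. We need two standard estimates [16]:

$$\ln|D|\le\tfrac12\|\mathcal G\|_2^2,\qquad\big|\ln D+\tfrac12\operatorname{tr}\mathcal G^2\big|\le\|\mathcal G\|\,\|\mathcal G\|_2^2.\tag{S3}$$

The second holds for $\|\mathcal G\|\le1/2$, by summing the series for $\ln\det_2$. For $|\omega|\ge1/2$, Young's inequality and (S2) give

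$$\|\mathcal G\|\le\frac{16R}{|\omega|\operatorname{Im}\omega},\qquad\|\mathcal G\|_2^2\le\frac{64I}{\operatorname{Im}\omega}.\tag{S4}$$

*Lower bound at a complex frequency.* Take $\omega=1+iy$ with $y=MR$. The hypothesis on $M$ implies $y\le1/M$ and $R\le1/M^2$. We have

$$-\tfrac12\operatorname{tr}\mathcal G^2=\frac1{4\omega^2}\sum_j\int_0^tW(s)\,e^{2ijs}B_j(s)\,ds,$$

where

$$B_j(s)=\int_0^sA_j(s')\,e^{-z_j(s-s')}ds',\qquad z_j=2y-2i(1-j).$$

Integration by parts gives $z_jB_j=A_j-E_j$, with

$$E_j(s)=A_j(0)\,e^{-z_js}+\int_0^s\dot A_j(s')\,e^{-z_j(s-s')}ds'.$$

In the norm of $L^2(0,t)$, (S2) yields $\|W\|\le8\sqrt I$ and $\|E_j\|\le C(\sqrt{R/M}+\sqrt I/M)$. Therefore

$$\|W\|\,\|E_j\|\le C(I/M+R).$$

For $j=0$ and $j=-1$ we have $|z_j|\ge2$. These terms are thus $O(I+R)$, which is $y^{-1}O(I/M+R)$.

For $j=1$ we have $z_1=2y$, and

$$\int_0^tWe^{2is}A_1\,ds=4I+\int_0^t\big(A_0A_1e^{2is}+A_1^2e^{4is}\big)ds.$$

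A further integration by parts bounds the last integral by $C(R^2+RI)$.

Finally, $\omega^{-2}=1+O(1/M)$. By (S4), $\|\mathcal G\|\le16/M\le1/2$, and the remainder in (S3) is at most $CI/My$. Collecting terms,

$$\ln|D(1+iy)|\ge\frac1{2y}\Big[\Big(1-\frac CM\Big)I-CR\Big].\tag{S5}$$

*Transfer to the real axis.* Consider the upper half-disc with centre $1$ and radius $w=M^2R\le d$. The function $\ln|D|$ is subharmonic there. Its value at $1+iy$ is therefore at most its boundary average with respect to harmonic measure.

On the diameter, the density of this measure is bounded by the half-plane Poisson kernel, and hence by $1/\pi y$.

On the arc $\omega=1+we^{i\theta}$, the density follows by odd reflection of the Poisson kernel of the disc. With $\zeta=y/w=1/M$, it equals

$$\frac{2\zeta(1-\zeta^2)\sin\theta}{\pi\left[(1+\zeta^2)^2-4\zeta^2\sin^2\theta\right]}\le\zeta\sin\theta.$$

On the same arc, (S3) and (S4) give $\ln|D|\le32I/(w\sin\theta)$. Thus

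$$\ln|D(1+iy)|\le\frac1{2\pi y}\int_{|\omega-1|\le w}\ln(1+n_\omega)\,d\omega+\frac{32\pi I}{M^2y}.$$

Together with (S5), this proves Eq. (9).

### C. Upper bound on the lifetime

Fix $M$ so that $C/M\le1/2$ in Eq. (9). The density $\rho$ is bounded below, so (S1) gives $\int n_\omega d\omega\le C\nu$ on the window. By Jensen's inequality,

$$\frac\pi2I(t)-CR\le2M^2R\,\ln\Big(1+\frac{C\nu}{2M^2R}\Big)\le CRL.$$

This holds for every $t$, so

$$I(\infty)\le CRL.\tag{S6}$$

Dividing by $R^2$ gives the upper bound in Eq. (8).

### D. Growth of single modes and lower bound on the lifetime

For a real solution $h$ of the differential equation (3), write $h=\varrho\cos\vartheta$ and $\dot h=-\omega\varrho\sin\vartheta$. Then

$$\dot\vartheta=\omega+\frac W\omega\cos^2\vartheta,\qquad\partial_t\ln\varrho=\frac{W}{2\omega}\sin2\vartheta.$$

The transfer matrix has singular values $e^{\pm r_\omega}$. Hence $r_\omega$ is the maximum, over initial conditions, of

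$$\ln\frac{\varrho(t)}{\varrho(0)}=\frac1{2\omega}\operatorname{Im}\sum_j\int_0^te^{2i(\omega+j)s}\,A_j\,e^{2i(\vartheta-\omega s)}\,ds.$$

Let $J=\int_0^t|q|\,ds$. By (S2), the derivative of $A_je^{2i(\vartheta-\omega s)}$ is at most $CR|q|$ in modulus. Integration by parts then bounds the $j$th term by $CR(1+J)/|\omega+j|$. The term $j=-1$ is also bounded directly by $J/\omega$. Throughout the band, therefore,

$$r_\omega\le\frac{CR(1+J)}{|\omega-1|},\qquad r_\omega\le\frac J\omega+CR(1+J).\tag{S7}$$

Now let $\tau=Rt\le L$, so that $J\le\tau(1+CR)$. The first bound becomes $r_\omega\le\delta/|\omega-1|$, with $\delta=CR(1+\tau)$.

For $|\omega-1|\le\delta$, the second bound gives $r_\omega\le\tau+CRL^2\le\tau+1$. For $|\omega-1|>\delta$, the first gives $n_\omega\le2\delta^2/(\omega-1)^2$.

We also have $\int_{|\omega-1|\le z}\rho\,d\omega\le Cz$ for all $z>0$. Summing over dyadic shells in $|\omega-1|$ yields

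$$P\le C\lambda\nu(1+\tau)e^{2\tau}.$$

For $t\le t_1$, this is at most $C\nu/L$. Then (S1) gives $|\varphi|^2\ge\nu(1-C/L)$, and so

$$I(t)\ge R\big(\tfrac12L-\ln L-C\big)\qquad\text{for all }t\ge t_1.\tag{S8}$$

This proves the lower bound in Eq. (8).

### E. Squeezing and entanglement

For a smooth, real, compactly supported potential $V$ with bound-state energies $-\kappa_j^2$, the Zakharov–Faddeev formula [12,13] reads

$$\frac1\pi\int_{-\infty}^\infty\omega^2\ln|a|\,d\omega+\frac23\sum_j\kappa_j^3=\frac18\int V^2ds.$$

We drop the bound states and approximate $-W\mathbf 1_{[0,t]}$ in $L^2$ by smooth potentials with uniformly bounded support. The Jost functions converge pointwise. Fatou's lemma and (S6) then give

$$\int_{|\omega-1|\le d}\rho\,\ln(1+n_\omega)\,d\omega\le CI\le CRL.$$

Put $n_*=\eta/\lambda\ge\lambda^{-1/2}$. For $n\le n_*$, concavity gives

$$n\le\frac{n_*\ln(1+n)}{\ln(1+n_*)}\le\frac{2n_*}{L}\ln(1+n).$$

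The frequencies with $|\omega-1|\le d$ thus contribute at most $Cn_*R=C\eta\nu$ to Eq. (10).

For the remaining frequencies and $t\le R^{-2}$, we use $J\le\sqrt{tI}\le C\sqrt{L/R}$. By (S7), $n_\omega\le CRL=C\lambda L\nu\le C\eta\nu$. This proves Eq. (10).

The bound $T/\eta^2$ on the exceptional times is Markov's inequality applied to Eq. (7). At all other times, (S1) shows that the photons carry energy at least $(1-C\eta)\nu$. Equation (11) follows from $e^{-2r}\le1/4n$.

For Eq. (12), take $M=L$ in Eq. (9) and insert (S8). On that window $\rho=\rho(1)[1+O(RL^2)]$, and $\sigma(n)\ge\ln(1+n)$. The claim follows.

For the bandwidth, return to the fixed $M$ of Sec. C. For $t\ge t_1$, the left side of Eq. (9) is at least $c_1RL$, for some constant $c_1>0$. Let $\mathcal B$ be the part of the window where $\ln(1+n_\omega)\ge c_1L/4M^2$, and write $|\mathcal B|=\beta R$. The rest of the window contributes at most $c_1RL/2$. Jensen's inequality on $\mathcal B$ gives

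$$\tfrac12c_1L\le\beta\ln\Big(1+\frac{C}{\beta\lambda}\Big)\le\beta L+C,$$

so $\beta\ge c$. On $\mathcal B$ we have $e^{-2r}\le(1+n)^{-1}\le\lambda^c$, as claimed.

### F. Exactness of the ansatz

We adapt the excitation-counting method of Ref. [17]. In this section, $C_t$ may depend on $t$, $\lambda$, $\varphi_0$ and the band, but not on $N$. For small $\lambda$, $\hat H$ is a Schrödinger operator whose polynomial potential is bounded below. It is therefore essentially self-adjoint on Schwartz functions.

Let $\hat U_G(t)$ be the initial displacement followed by evolution under

$$\hat H_G=\hat b^\dagger\hat b+\sum_k\omega_k\hat a_k^\dagger\hat a_k+\tfrac12\lambda x^2\hat Y+\sqrt N\lambda x\Sigma\,(\hat b+\hat b^\dagger),$$

where $x$ and $\Sigma$ solve Eqs. (2) and (3). Then $\hat U_G|0\rangle$ is the ansatz state. Writing $f_k=f_{\omega_k}$,

$$\hat U_G^\dagger(\hat b+\hat b^\dagger)\hat U_G=\sqrt Nx+\hat\xi,\qquad\hat U_G^\dagger\hat Y\hat U_G=N\Sigma_N+\hat Z,$$

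with

$$\hat\xi=e^{-it}\hat b+\text{h.c.},\qquad\hat Z=\sum_k\frac{f_k^2\,\hat a_k\hat a_{-k}+\text{h.c.}+2|f_k|^2\,\hat a_k^\dagger\hat a_k}{\omega_k}.$$

Here $\Sigma_N$ is the Riemann sum for $\Sigma$ over the allowed wavenumbers. Its summand is smooth in $K$, so $|\Sigma_N-\Sigma|\le C_t/N$.

Let $\Psi(t)$ be the exact state. Then $\chi=\hat U_G^\dagger\Psi$ starts in the vacuum and evolves, up to a phase, under

$$\hat H'=\lambda\sqrt Nx(\Sigma_N-\Sigma)\hat\xi+\frac\lambda2\Sigma_N(\hat\xi^2-1)+\frac{\lambda x}{\sqrt N}\hat\xi\hat Z+\frac{\lambda}{2N}(\hat\xi^2-1)\hat Z.$$

Let $\hat{\mathcal N}$ count all quanta, and let $\Pi_m$ project onto $\hat{\mathcal N}=m$. The Cauchy–Schwarz inequality over $k$ gives

$$\|\hat Z\Pi_m\|\le C_t\sqrt{(m+1)(m+N)}.$$

Also, $\|\hat\xi\Pi_m\|\le2\sqrt{m+1}$. Consequently,

$$\|\hat H'\Pi_m\|\le C_t(m+1)\qquad\text{for }m\le N+4.$$

Set $\hat\mu=\min(\hat{\mathcal N},N)$. The operator $N-\hat\mu$ has finite rank, and $\hat U_G$ maps its range into Schwartz functions. We may therefore differentiate $\langle\chi|\hat\mu|\chi\rangle$. Since $\hat H'$ changes $m$ by at most four,

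$$\partial_t\langle\hat\mu\rangle\le4\sum_{\substack{|m-m'|\le4\\ \min(m,m')<N}}\|\Pi_{m'}\hat H'\Pi_m\|\,\|\Pi_m\chi\|\,\|\Pi_{m'}\chi\|\le C_t\langle\hat\mu+1\rangle.$$

Gronwall's inequality gives $\langle\hat\mu\rangle\le C_t$.

The unitary $\hat U_G$ factorizes over the pairs $\pm k$. Thus $1-F_k$ is the probability that the pair is excited in $\chi$. The number of excited pairs never exceeds $\hat\mu$, which proves Eq. (5).

Next, $\hat{\mathcal N}\le\sqrt N$ with probability at least $1-C_t/\sqrt N$. On that subspace, $\hat U_G^\dagger\hat b^\dagger\hat b\,\hat U_G/N-|\varphi|^2$ tends to zero in norm. This gives the convergence of the plasmon number.

To prove Eq. (6), truncate each mode locally, replacing it by the vacuum if it contains $\ell$ or more photons. Denote the truncated beams by $A$ and $B$, and let $H(A|B)$ be their conditional von Neumann entropy. The hashing inequality [18], $E_D\ge-H(A|B)$, and strong subadditivity give

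$$E_D\ge-\sum_{0<k<N/2}H(A_k|B_{-k}).$$

Conditional entropy is uniformly continuous in fixed finite dimension. By Eq. (5), we may therefore replace each pair by its truncated squeezed vacuum, at a total cost $o(N)$.

For that state, $-H(A_k|B_{-k})\to\sigma(n_{\omega_k})$ as $\ell\to\infty$. The convergence is uniform in $k$, because $n_\omega$ is bounded at fixed $t$. Taking $N\to\infty$ and then $\ell\to\infty$ proves Eq. (6).
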